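\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\medskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gam}{Gamma}
\DeclareMathOperator{\Bet}{Beta}

\title[A characterization of the $\beta$-ensembles]{Two independence properties which characterize the $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Porter--Rosenzweig characterization of the Gaussian ensembles from $\beta=1,2,4$ to all $\beta>0$. Suppose that the corner entry of a random self-adjoint matrix is independent of the other entries, and that the weights of the corresponding spectral measure are independent of the unordered eigenvalues. We show that, apart from degenerate cases, the eigenvalues form a Gaussian $\beta$-ensemble for some $\beta>0$, and the tridiagonal form of the matrix is the Dumitriu--Edelman model. No densities or moments are assumed, and two conditional moments of the weights suffice to identify the eigenvalue distribution. We prove corresponding results for the Laguerre, Jacobi and circular ensembles. As an application, for $n\ge3$ the GOE is, up to shift and scale, the only real Wigner matrix with this independence property.
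\end{abstract}

\maketitle

\section{Introduction.}

A self-adjoint $n\times n$ matrix $H$ for which the first basis vector $e_1$ is cyclic has a spectral measure
\[
\mu=\sum_{i=1}^n q_i\,\delta_{\lambda_i}.
\]
The atoms $\lambda_i$ are the eigenvalues of $H$, and the weights $q_i$ are the squared moduli of the first coordinates of its unit eigenvectors. For the Gaussian orthogonal, unitary and symplectic ensembles, the eigenvalues have density proportional to
\begin{equation}
\label{Gaussian}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i}e^{-\lambda_i^2/2}
\end{equation}
with $\beta=1,2,4$. The traditional reason for singling out these ensembles is the theorem of Porter and Rosenzweig \cite{PR}, see \cite[Chapter 2]{Mehta}. It says that up to shift and scale, they are the only distributions with a density which have independent entries and are invariant under conjugation by the relevant group.

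The density \eqref{Gaussian} makes sense for every $\beta>0$. Extending the reduction used by Trotter \cite{Trotter}, Dumitriu and Edelman \cite{DE} showed that it is the eigenvalue density of
\begin{equation}
\label{Jacobi-matrix}
J=\begin{pmatrix}
a_1 & \sqrt{\gamma_1} & & \\
\sqrt{\gamma_1} & a_2 & \ddots & \\
& \ddots & \ddots & \sqrt{\gamma_{n-1}}\\
& & \sqrt{\gamma_{n-1}} & a_n
\end{pmatrix},
\end{equation}
where the entries are independent, $a_k$ is standard normal, and $\gamma_k$ is gamma distributed with shape $\beta(n-k)/2$. For general $\beta$ there is no group, so the hypotheses of Porter and Rosenzweig cannot be stated. One consequence of invariance does survive: the weights of $J$ are independent of its eigenvalues. Does this property, together with the independence of the entries, characterize the $\beta$-ensembles? Or are there further solvable models of this kind, with other potentials, other interactions, or discrete spectra?

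We show that there are none, and that much less than independence of all entries is needed. Let $H$ be any random self-adjoint matrix, tridiagonal or not, with $e_1$ cyclic. Suppose that the single entry $H_{11}$ is independent of the others, and that the weights are independent of the unordered eigenvalues and are not identically $1/n$. Then there is a $\beta>0$ such that, up to shift and scale, the spectral measure of $H$ is distributed as that of \eqref{Jacobi-matrix} (Theorem~\ref{Thm:Hermite} and Corollary~\ref{Cor:Matrix}). The existence of a density, the logarithmic repulsion, the quadratic potential and the Dirichlet law of the weights are all part of the conclusion.

On the half-line the same method characterizes the Laguerre ensembles (Theorem~\ref{Thm:Laguerre}). It also characterizes the Jacobi and circular models of Killip and Nenciu \cite{KN} (Theorems~\ref{Thm:Jacobi} and~\ref{Thm:Circle}), under somewhat stronger hypotheses: two independent parameters instead of one on the interval, and a phase invariance on the circle.

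The proof has two steps. In the first we find the distribution of the corner entry, by following its mean and variance along an exponential family generated by spectral invariants. This step is modelled on the characterizations of the normal and gamma laws by Lukacs \cite{L42,L55} and of the Meixner laws by Laha and Lukacs \cite{LL}. In the second we integrate by parts in the corner entry, as in Stein's method \cite{Stein}. A change in this entry is a rank one perturbation, which moves each eigenvalue with speed equal to its weight. By multiplying the test function by one weight at a time, we turn a single identity into $n$ first order equations, and these determine the eigenvalue density.

The closest earlier results go in the direct sense, from the ensembles to the independence properties. Besides \cite{DE,KN}, these include \cite{DN,GBV}, and the constructions of $\beta$-ensembles by bordering and rank one perturbations due to Forrester and Rains \cite{FR}. Krishnapur, Rider and Vir\'ag \cite{KRV} computed the density of the entries of $J$ when the eigenvalues form a $\beta$-ensemble with a general potential and the weights are Dirichlet. For polynomial potentials, their formula shows that the entries are independent only in the quadratic case. There the form of both distributions is given in advance. Characterizations of Wishart matrices by independence \cite{OR,GH} concern full matrices, and so only the classical values of $\beta$. We know of no earlier converse in which $\beta$ and the two distributions are unknown.

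\section{Background.}

Throughout the paper $n\ge2$, $\beta>0$, and $\alpha=\beta/2$.

\subsection{Spectral measures.}
For an open interval $I$, let $\M_n(I)$ be the set of probability measures on $I$ supported on exactly $n$ points. We write $\mu=\sum q_i\delta_{\lambda_i}$, where $\lambda$ belongs to
\[
W=\{\lambda\in I^n:\lambda_1<\dots<\lambda_n\}.
\]
We use the notation
\[
m_k=\sum_i q_i\lambda_i^k,\qquad T=\sum_i\lambda_i,\qquad S=\sum_i\lambda_i^2,
\]
and
\[
G(z)=\sum_i\frac{q_i}{z-\lambda_i},\qquad K(z)=z-\frac1{G(z)}.
\]
Let
\[
H=\begin{pmatrix}H_{11}&h^*\\ h&H'\end{pmatrix}
\]
be a real or complex self-adjoint matrix with $e_1$ cyclic. Its spectral measure belongs to $\M_n(\R)$, and by the Schur complement formula
\begin{equation}
\label{Schur}
K(z)=H_{11}+h^*(z-H')^{-1}h.
\end{equation}

\subsection{Parameters.}
\label{Subsec:Parameters}
We recall three classical systems of coordinates, see \cite{DS,DN}.

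\emph{The line.} Every $\mu\in\M_n(\R)$ is the spectral measure of a unique matrix \eqref{Jacobi-matrix}. Its Jacobi parameters $a_k\in\R$, $\gamma_k>0$ are arbitrary, and
\begin{equation}
\label{K-line}
K(z)=a_1+\cfrac{\gamma_1}{z-a_2-\cfrac{\gamma_2}{z-a_3-\cdots}}.
\end{equation}
Taking the traces of $J$ and $J^2$ gives
\begin{equation}
\label{Traces}
T=\sum_k a_k,\qquad S=\sum_k a_k^2+2\sum_k\gamma_k.
\end{equation}

\emph{The half-line.} The measures in $\M_n((0,\infty))$ correspond bijectively to sequences $\zeta_1,\dots,\zeta_{2n-1}>0$, by $a_k=\zeta_{2k-2}+\zeta_{2k-1}$ and $\gamma_k=\zeta_{2k-1}\zeta_{2k}$, where $\zeta_0=0$. In these coordinates
\begin{equation}
\label{K-half}
K(z)=\frac{\zeta_1}{1-\zeta_2V(z)},\qquad T=\sum_k\zeta_k,\qquad\prod_i\lambda_i=\prod_{k=1}^n\zeta_{2k-1},
\end{equation}
where $V$, a tail of the Stieltjes continued fraction, depends only on $\zeta_3,\dots,\zeta_{2n-1}$.

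\emph{The interval.} The measures in $\M_n((0,1))$ correspond bijectively to canonical moments $p_1,\dots,p_{2n-1}\in(0,1)$, by $\zeta_k=(1-p_{k-1})p_k$, where $p_0=0$. Here
\begin{equation}
\label{Determinants}
\prod_i\lambda_i=\prod_{k=1}^np_{2k-1}\prod_{k=1}^{n-1}(1-p_{2k}),\qquad
\prod_i(1-\lambda_i)=\prod_{k=1}^{2n-1}(1-p_k).
\end{equation}
The function $V$ does not depend on $p_1$, and the first formula in \eqref{K-half} becomes
\begin{equation}
\label{K-interval}
\frac{K(z)}{1-K(z)}=\frac{p_1}{1-p_1}\cdot\frac1{1-p_2V(z)}.
\end{equation}

To treat these cases together, we define the \emph{parameters} $\xi_1,\dots,\xi_{2n-1}$ of $\mu$, a polynomial $A$, and a family of functions $\chi$ as follows.
\[
\begin{array}{c|c|c|l}
I&(\xi_1,\xi_2,\xi_3,\dots)&A(x)&\chi(x)\\ \hline
\R&(a_1,\gamma_1,a_2,\dots)&1&e^{\theta x-\kappa x^2},\quad\theta\in\R,\ \kappa>0\\
(0,\infty)&(\zeta_1,\zeta_2,\zeta_3,\dots)&x&e^{-\theta x},\quad\theta>0\\
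(0,1)&(p_1,p_2,p_3,\dots)&x(1-x)&x^s(1-x)^t,\quad s,t=0,1,2,\dots
\end{array}
\]
In each case $\lambda$ and $q$ are smooth functions of the parameters, and
\begin{equation}
\label{First-moments}
m_1=\xi_1,\qquad m_2=\xi_1^2+A(\xi_1)\,\xi_2.
\end{equation}
More generally, for $k\le2n-1$,
\begin{equation}
\label{Triangular}
m_k=R_k(\xi_1,\dots,\xi_{k-1})\,\xi_k+Q_k(\xi_1,\dots,\xi_{k-1}),
\end{equation}
where $R_k$ and $Q_k$ are polynomials and $R_k>0$ on the range of the parameters.

\subsection{The $\beta$-ensembles.}
The \emph{$\beta$-ensemble with weight $w$} is the probability measure on $W$ with density proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_iw(\lambda_i).
\]
The symmetric Dirichlet distribution $\mathrm{Dir}(\alpha)$ has density proportional to $\prod q_i^{\alpha-1}$ on the simplex. We denote by $\mathbb P_{\beta,w}$ the law of the random measure whose atoms form the $\beta$-ensemble with weight $w$, and whose weights are independent of the atoms and have distribution $\mathrm{Dir}(\alpha)$. We write $\Gam(s)$ for the gamma distribution with shape $s$ and scale $1$.

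\begin{Thm*}[\cite{DE,KN}; see also \cite{DN,GBV}]
Let $a,b>0$. In each of the following cases, the parameters of $\mu$ are independent under $\mathbb P_{\beta,w}$, with the distributions indicated.
\begin{enumerate}
\item For $w(x)=e^{-x^2/2}$ on $\R$: $a_k\sim N(0,1)$ and $\gamma_k\sim\Gam(\alpha(n-k))$.
\item For $w(x)=x^{a-1}e^{-x}$ on $(0,\infty)$: $\zeta_{2k-1}\sim\Gam(a+\alpha(n-k))$ and $\zeta_{2k}\sim\Gam(\alpha(n-k))$.
\item For $w(x)=x^{a-1}(1-x)^{b-1}$ on $(0,1)$:
\begin{align*}
p_{2k-1}&\sim\Bet\bigl(a+\alpha(n-k),\,b+\alpha(n-k)\bigr),\\
p_{2k}&\sim\Bet\bigl(\alpha(n-k),\,a+b+\alpha(n-k-1)\bigr).
\end{align*}
\end{enumerate}
\end{Thm*}

Independence of the parameters is preserved by shifts and dilations of the line, and by dilations of the half-line.

\subsection{Independence and regression.}

\begin{Defn}
Let $\mu$ be a random element of $\M_n(I)$, and let $\pi$ be a uniform random permutation independent of $\mu$. We say that $\mu$ is \emph{decoupled} if the vectors $(\lambda_{\pi(i)})_i$ and $(q_{\pi(i)})_i$ are independent, and the weights are not almost surely all equal to $1/n$.

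We say that $\mu$ has the \emph{$\beta$-regression property} if for all $i,j$,
\begin{equation}
\label{Regression}
\E[q_i\mid\lambda]=\frac1n,\qquad\E[q_iq_j\mid\lambda]=\frac{\alpha+\delta_{ij}}{n(n\alpha+1)}.
\end{equation}
\end{Defn}

A measure with law $\mathbb P_{\beta,w}$ has both properties. In general the first implies the second.

\begin{Lemma}
\label{Lemma:Decoupled}
If $\mu$ is decoupled, then $q$ is exchangeable and independent of $\lambda$, and $\mu$ has the $\beta$-regression property for a unique $\beta>0$.
\end{Lemma}

\begin{proof}
The vector $(\lambda_{\pi(i)})$ determines $\lambda$ and $\pi$. So the exchangeable vector $\tilde q=(q_{\pi(i)})$ is independent of $(\lambda,\pi)$. Given $(\lambda,\pi)$, the vector $q$ is a fixed permutation of $\tilde q$, and hence has the law of $\tilde q$. This proves the first claim.

Put $c=\E[q_1q_2]$ and $d=\E[q_1^2]-c=\frac12\E[(q_1-q_2)^2]$. Both numbers are positive, and $nc+d=\E[q_1]=1/n$. Thus \eqref{Regression} holds exactly for $\alpha=c/d$.
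\end{proof}

\subsection{Exponential families.}
For $\chi$ as in the table, the \emph{tilted} expectation is
\[
\E_\chi[Y]=\frac{\E\bigl[Y\prod_i\chi(\lambda_i)\bigr]}{\E\bigl[\prod_i\chi(\lambda_i)\bigr]}.
\]
The product of $\chi$ with any polynomial is bounded on $I$, and each parameter is bounded in absolute value by $1+S+|T|$. So under $\E_\chi$ the atoms and the parameters have all moments, whatever the original distribution was, and we may differentiate with respect to $\theta$ and $\kappa$ under the expectation.

\begin{Lemma}
\label{Lemma:Tilt}
If some disjoint groups of parameters, which together contain all of them, are independent, then they remain independent under each $\E_\chi$. If $\mu$ has the $\beta$-regression property, then under each $\E_\chi$,
\begin{gather}
\alpha\bigl(n\Var(\xi_1)-\Cov(T,\xi_1)\bigr)=\E_\chi\bigl[A(\xi_1)\,\xi_2\bigr],\label{Variance}\\
\Cov(T,m_2)=\Cov(S,\xi_1).\label{Symmetry}
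\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{Traces}, \eqref{K-half} and \eqref{Determinants}, $\prod_i\chi(\lambda_i)$ is a product of functions of the individual parameters. This gives the first statement.

Tilting does not change the conditional law of $q$ given $\lambda$, so \eqref{Regression} remains valid. It implies
\[
\E[\xi_1\mid\lambda]=\frac Tn,\qquad\E[m_2\mid\lambda]=\frac Sn,\qquad\E[\xi_1^2\mid\lambda]=\frac{\alpha T^2+S}{n(n\alpha+1)}.
\]
By the first two formulas, both sides of \eqref{Symmetry} equal $\Cov(T,S)/n$. The three formulas together give
\[
(n\alpha+1)\,\E_\chi[\xi_1^2]=\alpha\,\E_\chi[T\xi_1]+\E_\chi[m_2].
\]
Since $\E_\chi[T]=n\,\E_\chi[\xi_1]$, this and \eqref{First-moments} yield \eqref{Variance}.
\end{proof}

\section{Rank one perturbations.}

Consider the vector field
\[
X=A(\xi_1)\frac{\partial}{\partial\xi_1}
\]
on $\M_n(I)$, the remaining parameters being held fixed. On the line it generates a shift of the corner entry. On the half-line it generates a rescaling of the first row and column. For $i\ne j$ put
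\[
B_{ij}(\lambda)=\frac{2A(\lambda_i)}{\lambda_i-\lambda_j}-A'(\lambda_i).
\]
Since $\deg A\le2$, we have $B_{ji}=-B_{ij}$.

\begin{Lemma}
\label{Lemma:Flow}
In all three cases,
\[
X\lambda_i=q_iA(\lambda_i),\qquad Xq_i=q_i\sum_{j\ne i}q_jB_{ij}.
\]
\end{Lemma}

\begin{proof}
By \eqref{K-line}, \eqref{K-half} and \eqref{K-interval} respectively, $XK(z)=A(K(z))$. Since $G=1/(z-K)$,
\[
XG=G^2A\Bigl(z-\frac1G\Bigr)=A(z)G^2-A'(z)G+\frac{A''}2.
\]
We also have
\[
XG=\sum_i\left(\frac{q_i\,X\lambda_i}{(z-\lambda_i)^2}+\frac{Xq_i}{z-\lambda_i}\right).
\]
Comparison of the double poles at $\lambda_i$ gives the first formula. Comparison of the residues gives
\[
Xq_i=A'(\lambda_i)(q_i^2-q_i)+2A(\lambda_i)\,q_i\sum_{j\ne i}\frac{q_j}{\lambda_i-\lambda_j}.
\]
This is the second formula, because $1-q_i=\sum_{j\ne i}q_j$.
\end{proof}

\begin{Prop}
\label{Prop:Main}
Let $\mu$ be a random element of $\M_n(I)$ with the $\beta$-regression property. Suppose that $\xi_1$ is independent of $(\xi_2,\dots,\xi_{2n-1})$ and has a smooth positive density $f$ on $I$ such that
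\begin{equation}
\label{Pearson}
(Af)'(x)=(u-vx)f(x)
\end{equation}
for some constants $u,v$. Then the atoms of $\mu$ form the $\beta$-ensemble with weight
\[
w=f\,A^{-\alpha(n-1)}.
\]
If in addition $\mu$ is decoupled, then its law is $\mathbb P_{\beta,w}$.
\end{Prop}

\begin{proof}
Take $\varphi\in C_c^\infty(W)$ and a polynomial $\psi(q)$, and put $\Phi=\varphi(\lambda)\psi(q)$. By Lemma~\ref{Lemma:Flow}, $\Phi$ and $X\Phi$ are bounded. Since $\lambda_1\le\xi_1\le\lambda_n$, both vanish unless $\xi_1$ lies in a fixed compact subset of $I$. We may therefore fix the other parameters and integrate by parts in $\xi_1$. By \eqref{Pearson}, this gives
\[
\E\bigl[X\Phi+(u-v\xi_1)\Phi\bigr]=0.
\]
Now $u-v\xi_1=\sum_iq_i(u-v\lambda_i)$. Denoting
\[
D_i\varphi=A(\lambda_i)\frac{\partial\varphi}{\partial\lambda_i}+(u-v\lambda_i)\varphi,\qquad
L_{ij}\psi=q_iq_j\left(\frac{\partial\psi}{\partial q_i}-\frac{\partial\psi}{\partial q_j}\right),
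\]
we obtain from Lemma~\ref{Lemma:Flow}
\begin{equation}
\label{Stein}
\sum_i\E\bigl[q_i\psi\,D_i\varphi\bigr]+\sum_{i<j}\E\bigl[B_{ij}\varphi\,L_{ij}\psi\bigr]=0.
\end{equation}

We first apply \eqref{Stein} with $\psi=1$ and with $\psi=q_k$, and condition on $\lambda$. By \eqref{Regression} the results are
\[
\sum_i\E[D_i\varphi]=0,\qquad
\sum_i(\alpha+\delta_{ik})\E[D_i\varphi]+\alpha\sum_{j\ne k}\E[B_{kj}\varphi]=0.
\]
Hence for every $k$,
\begin{equation}
\label{System}
\E[D_k\varphi]+\alpha\sum_{j\ne k}\E[B_{kj}\varphi]=0.
\end{equation}
Let $\rho(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_iw(\lambda_i)$. This function is smooth and positive on $W$, and
\begin{align*}
\frac1\rho\,\frac{\partial}{\partial\lambda_k}\bigl(A(\lambda_k)\rho\bigr)
&=u-v\lambda_k-\alpha(n-1)A'(\lambda_k)+\sum_{j\ne k}\frac{2\alpha A(\lambda_k)}{\lambda_k-\lambda_j}\\
&=u-v\lambda_k+\alpha\sum_{j\ne k}B_{kj}.
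\end{align*}
So if $P$ is the law of $\lambda$, equation \eqref{System} says that
\[
\int_W\frac{\partial}{\partial\lambda_k}\bigl(A(\lambda_k)\rho\,\varphi\bigr)\,\frac{dP}{\rho}=0.
\]
As $\varphi$ runs through $C_c^\infty(W)$, so does $A(\lambda_k)\rho\,\varphi$. Thus all the distributional first derivatives of the locally finite measure $P/\rho$ vanish. Since $W$ is connected, $P/\rho$ is a multiple of Lebesgue measure. This proves the first assertion.

Now let $\mu$ be decoupled, so that $q$ is independent of $\lambda$. Each expectation in \eqref{Stein} then factors. Substituting \eqref{System} and using $B_{ji}=-B_{ij}$, we get
\[
\sum_{i<j}\E[B_{ij}\varphi]\cdot\E\bigl[L_{ij}\psi-\alpha(q_i-q_j)\psi\bigr]=0.
\]
The rational functions $B_{ij}$, $i<j$, have poles on distinct hyperplanes, so they are linearly independent on $W$. Since $P$ has a positive density and $\varphi$ is arbitrary, each of the second factors is zero. For $\psi=q_1^{r_1}\cdots q_n^{r_n}$ we have $L_{ij}\psi=(r_iq_j-r_jq_i)\psi$, and therefore
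\[
(r_i+\alpha)\,\E[q_j\psi]=(r_j+\alpha)\,\E[q_i\psi]\qquad\text{for all }i,j.
\]
Summation over $j$ yields
\[
\E[q_i\psi]=\frac{r_i+\alpha}{r_1+\dots+r_n+n\alpha}\,\E[\psi].
\]
This recursion determines all the moments of the bounded vector $q$, and it is satisfied by the moments of $\mathrm{Dir}(\alpha)$.
\end{proof}

It remains to show that the hypothesis \eqref{Pearson} is itself a consequence of independence.

\section{The Hermite ensembles.}

\begin{Thm}
\label{Thm:Hermite}
Let $\mu$ be a random element of $\M_n(\R)$ whose Jacobi parameter $a_1$ is independent of $(\gamma_1,a_2,\dots,\gamma_{n-1},a_n)$.

If $\mu$ has the $\beta$-regression property, then $a_1\sim N(m,\sigma^2)$ for some $m\in\R$ and $\sigma>0$, and the atoms of $\mu$ form the $\beta$-ensemble with weight
\[
w(x)=e^{-(x-m)^2/2\sigma^2}.
\]
If $\mu$ is decoupled, then its law is $\mathbb P_{\beta,w}$ for some $\beta>0$ and some $w$ of this form.

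Conversely, each of these laws is decoupled and has independent Jacobi parameters.
\end{Thm}

\begin{proof}
Tilt by $\chi(x)=e^{\theta x-x^2}$, and write $\E_\theta$ for $\E_\chi$. All variances and covariances below refer to $\E_\theta$. By \eqref{Traces} and \eqref{First-moments},
\[
T=a_1+T_0,\qquad S=a_1^2+S_0,\qquad m_2=a_1^2+\gamma_1,
\]
where $(T_0,S_0,\gamma_1)$ is independent of $a_1$. So \eqref{Symmetry} reads
\[
\Cov(a_1,a_1^2)+\Cov(T_0,\gamma_1)=\Cov(a_1^2,a_1).
\]
It follows that
\[
\frac{d}{d\theta}\E_\theta[\gamma_1]=\Cov(T,\gamma_1)=\Cov(T_0,\gamma_1)=0.
\]
Next, $\Cov(T,a_1)=\Var(a_1)$, so \eqref{Variance} reads
\[
\alpha(n-1)\Var(a_1)=\E_\theta[\gamma_1].
\]
Therefore
\[
\frac{d^2}{d\theta^2}\log\E\bigl[e^{\theta a_1-a_1^2}\bigr]=\Var(a_1)
\]
is a positive constant. By uniqueness of Laplace transforms, the law of $a_1$ multiplied by $e^{-x^2}$ is a multiple of a non-degenerate normal law. So $a_1$ has a density which is the exponential of a polynomial of degree at most two. Being integrable, this density is normal.

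A normal density satisfies \eqref{Pearson} with $A=1$. The two assertions now follow from Proposition~\ref{Prop:Main} and Lemma~\ref{Lemma:Decoupled}. The converse is the theorem of Dumitriu and Edelman quoted above.
\end{proof}

\begin{Cor}
\label{Cor:Matrix}
Let $H$ be a random self-adjoint $n\times n$ matrix for which $e_1$ is almost surely cyclic. Suppose that $H_{11}$ is independent of the collection of the other entries, and that the spectral measure of $H$ is decoupled. Then there are $m\in\R$ and $\sigma,\beta>0$ such that the eigenvalues of $(H-m)/\sigma$ have density proportional to \eqref{Gaussian}, and its tridiagonal form is distributed as the Dumitriu--Edelman matrix.
\end{Cor}

\begin{proof}
By \eqref{Schur} and \eqref{K-line}, $a_1=H_{11}$. The remaining Jacobi parameters are determined by $K-a_1$, and so by $h$ and $H'$. Thus Theorem~\ref{Thm:Hermite} applies.
\end{proof}

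\begin{Remark}
Suppose that $H$ has simple spectrum and is orthogonally or unitarily invariant. Then its weights are independent of its eigenvalues, with distribution $\mathrm{Dir}(1/2)$ or $\mathrm{Dir}(1)$, and the law of $H$ is determined by that of its eigenvalues. So the corollary contains the real and complex cases of the Porter--Rosenzweig theorem, with independence required of only one entry.
\end{Remark}

\begin{Example}
The non-degeneracy assumptions are needed. For any random $b>0$, the matrix $\left(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\right)$ has both weights equal to $1/2$. Next, take a diagonal matrix whose entries are independent with a common continuous distribution. Its randomly ordered weights and eigenvalues are independent, but $e_1$ is not cyclic. These examples correspond to $\beta=\infty$ and $\beta=0$.
\end{Example}

\begin{Example}
In the definition of a decoupled measure, random order cannot be replaced by increasing order. Take $n=3$ and $a_1=a_2=a_3=0$, and let $\gamma_1,\gamma_2$ be independent standard exponential variables. Put $r^2=\gamma_1+\gamma_2$ and $U=\gamma_1/r^2$. Then the vectors $\lambda=(-r,0,r)$ and $q=(U/2,\,1-U,\,U/2)$ are independent, and $\lambda$ has no density.
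\end{Example}

\section{The Laguerre and Jacobi ensembles.}

\begin{Thm}
\label{Thm:Laguerre}
Let $\mu$ be a random element of $\M_n((0,\infty))$ such that $\zeta_1$ is independent of $(\zeta_2,\dots,\zeta_{2n-1})$.

If $\mu$ has the $\beta$-regression property, then its atoms form the $\beta$-ensemble with weight
\[
w(x)=x^{a-1}e^{-bx}
\]
for some $a,b>0$. If $\mu$ is decoupled, then its law is $\mathbb P_{\beta,w}$ for some $\beta>0$ and some $w$ of this form.

Conversely, each of these laws is decoupled and has independent parameters $\zeta_k$.
\end{Thm}

\begin{proof}
Tilt by $\chi(x)=e^{-\theta x}$, and put $M(\theta)=\E_\chi[\zeta_1]$ and $N(\theta)=\E_\chi[\zeta_2]$. Both are positive. We have
\[
T=\zeta_1+T_0,\qquad S=\zeta_1^2+2\zeta_1\zeta_2+S_0,\qquad m_2=\zeta_1^2+\zeta_1\zeta_2,
\]
where $(T_0,S_0,\zeta_2)$ is independent of $\zeta_1$. In particular $M'=-\Var(\zeta_1)$ and $N'=-\Cov(T_0,\zeta_2)$. The two sides of \eqref{Symmetry} are
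\begin{align*}
\Cov(T,m_2)&=\Cov(\zeta_1,\zeta_1^2)-M'N-MN',\\
\Cov(S,\zeta_1)&=\Cov(\zeta_1^2,\zeta_1)-2M'N.
\end{align*}
Hence $MN'=M'N$, and $N/M$ is constant. Equation \eqref{Variance} says that $-\alpha(n-1)M'=MN$. So $M'=-M^2/s$ for a constant $s>0$, and $M(\theta)=s/(\theta+b)$ with $b\ge0$. Integrating, we find
\[
\E\bigl[e^{-\theta\zeta_1}\bigr]=C(\theta+b)^{-s},\qquad\theta>0.
\]
The left side is at most $1$, so $b>0$, and $\zeta_1$ has density proportional to $x^{s-1}e^{-bx}$.

This density satisfies \eqref{Pearson} with $A(x)=x$. Proposition~\ref{Prop:Main} and Lemma~\ref{Lemma:Decoupled} give both assertions, with $a=s-\alpha(n-1)$. We have $a>0$ because the density of the atoms is integrable near $\lambda_1=0$. The converse was quoted above.
\end{proof}

\begin{Remark}
For a positive definite matrix $H$, formulas \eqref{Schur} and \eqref{K-half} show that $\zeta_1=H_{11}$, and that the other parameters are functions of $h/\sqrt{H_{11}}$ and $H'$. So the independence hypothesis of Theorem~\ref{Thm:Laguerre} holds for a Gram matrix $H=YY^*$ whenever the length of the first row of $Y$ is independent of the pair formed by its direction and the remaining rows.
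\end{Remark}

On the interval, the trace is not among the statistics by which we can tilt, and \eqref{Symmetry} no longer gives a differential equation. We use the independence of one more parameter instead. We do not know whether this extra assumption is necessary.

\begin{Thm}
\label{Thm:Jacobi}
Let $\mu$ be a random element of $\M_n((0,1))$ such that $p_1$, $p_2$ and $(p_3,\dots,p_{2n-1})$ are independent.

If $\mu$ has the $\beta$-regression property, then its atoms form the $\beta$-ensemble with weight
\[
w(x)=x^{a-1}(1-x)^{b-1}
\]
for some $a,b>0$. If $\mu$ is decoupled, then its law is $\mathbb P_{\beta,w}$ for some $\beta>0$ and some $w$ of this form.

Conversely, each of these laws is decoupled and has independent canonical moments.
\end{Thm}

\begin{proof}
Tilt by $\chi(x)=x^s(1-x)^t$. By \eqref{Determinants}, this multiplies the law of $p_1$ by $p_1^s(1-p_1)^t$ and the law of $p_2$ by $(1-p_2)^{s+t}$, up to normalization. So $y=\E_\chi[p_2]$ depends only on $s+t$. We have $T=p_1+(1-p_1)p_2+T_0$, where $T_0$ does not involve $p_1$. Thus $\Cov(T,p_1)=(1-y)\Var(p_1)$, and \eqref{Variance} becomes
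\[
\alpha(n-1+y)\Var(p_1)=y\,\E_\chi[p_1(1-p_1)].
\]
Since $\Var(p_1)=\E_\chi[p_1]\,\E_\chi[1-p_1]-\E_\chi[p_1(1-p_1)]$, it follows that
\[
\frac{\E_\chi[p_1]\,\E_\chi[1-p_1]}{\E_\chi[p_1(1-p_1)]}=r(s+t)
\]
for some function $r>1$. In terms of $M(s,t)=\E_\chi[p_1]$, this can be written in two ways:
\[
\frac{M(s,t)}{M(s,t+1)}=r(s+t)=\frac{1-M(s,t)}{1-M(s+1,t)}.
\]

The rest of the argument resembles Johnson's characterization of Dirichlet priors, see \cite{Zabell}. Put $c(k)=r(0)\cdots r(k-1)$, with $c(0)=1$. By the last display, $g(s)=c(s+t)M(s,t)$ does not depend on $t$, and $\tilde g(t)=c(s+t)(1-M(s,t))$ does not depend on $s$. Since $g(s)+\tilde g(t)=c(s+t)$, for all $s$ and $t$ we have
\[
g(s+1)-g(s)=c(s+t+1)-c(s+t)=\tilde g(t+1)-\tilde g(t).
\]
So all these differences are equal to $d=r(0)-1>0$. With $a'=g(0)/d>0$ and $b'=\tilde g(0)/d>0$, we obtain
\[
\frac{\E[p_1^{s+1}]}{\E[p_1^s]}=M(s,0)=\frac{a'+s}{a'+b'+s}.
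\]
Hence $p_1\sim\Bet(a',b')$.

This density satisfies \eqref{Pearson} with $A(x)=x(1-x)$. Proposition~\ref{Prop:Main} and Lemma~\ref{Lemma:Decoupled} give both assertions, with $a=a'-\alpha(n-1)$ and $b=b'-\alpha(n-1)$. These are positive by integrability. The converse is the theorem of Killip and Nenciu.
\end{proof}

\section{The circular ensembles.}

A probability measure $\mu=\sum q_k\delta_{e^{i\theta_k}}$ supported on exactly $n$ points of the unit circle is described by its Verblunsky coefficients $c_0,\dots,c_{n-1}$. The last of these lies on the unit circle and the others in the open disc, and they are otherwise arbitrary. The Schur function $\mathfrak f$ of $\mu$ is defined by
\[
F(z)=\sum_kq_k\frac{e^{i\theta_k}+z}{e^{i\theta_k}-z}=\frac{1+z\mathfrak f(z)}{1-z\mathfrak f(z)}.
\]
Multiplying all the $c_k$ by $e^{it}$ multiplies $\mathfrak f$ by $e^{it}$; see \cite{Simon} for these facts. This operation is the unitary version of a rank one perturbation.

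In this section the atoms are listed in uniformly random order, and decoupling and the property \eqref{Regression} refer to that order. Killip and Nenciu \cite{KN} showed that if the angles have density proportional to
\begin{equation}
\label{Circular}
\rho(\theta)=\prod_{j<k}\bigl|e^{i\theta_j}-e^{i\theta_k}\bigr|^\beta,
\end{equation}
and the weights are independent of the angles with distribution $\mathrm{Dir}(\alpha)$, then the $c_k$ are independent and each is rotation invariant. The converse needs only invariance under a common rotation.

\begin{Thm}
\label{Thm:Circle}
Suppose that $e^{it}(c_0,\dots,c_{n-1})$ has the same law for all real $t$. If $\mu$ has the $\beta$-regression property, then the angles have density proportional to \eqref{Circular}. If $\mu$ is decoupled, then it is the Killip--Nenciu model for some $\beta>0$.
\end{Thm}

\begin{proof}
Let $X$ generate the flow $\mathfrak f\mapsto e^{-it}\mathfrak f$. Then $XF=-i(F^2-1)/2$. The function
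\[
C(\phi)=-iF(e^{i\phi})=\sum_kq_k\cot\frac{\phi-\theta_k}2
\]
therefore satisfies $XC=(1+C^2)/2$. Comparing the poles at $\phi=\theta_k$, we find
\[
X\theta_k=q_k,\qquad Xq_k=q_k\sum_{j\ne k}q_jB_{kj},\qquad\text{where now }B_{kj}=\cot\frac{\theta_k-\theta_j}2.
\]

The flow lifts to measures with labelled atoms, and preserves the law of the randomly labelled $\mu$. Let $W$ now be the set of $n$-tuples of distinct points on the circle. For $\Phi=\varphi(\theta)\psi(q)$, with $\varphi\in C_c^\infty(W)$ and $\psi$ a polynomial, $X\Phi$ is bounded, and so $\E[X\Phi]=0$. This is equation \eqref{Stein} with $D_k=\partial/\partial\theta_k$. Also,
\[
\frac{\partial\log\rho}{\partial\theta_k}=\alpha\sum_{j\ne k}B_{kj}.
\]
As in the proof of Proposition~\ref{Prop:Main}, the law of $\theta$ is a multiple of $\rho\,d\theta$ on each component of $W$. Relabelling permutes the components transitively, so the multiples agree. Finally, the functions $B_{jk}$, $j<k$, have distinct poles and are linearly independent. So the identification of the law of $q$ in that proof applies unchanged.
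\end{proof}

\section{Matrices with independent entries.}

If all the parameters are independent, the regression property already determines the whole model. The induction in the next proof follows the uniqueness argument for convolution semigroups of Anshelevich and M{\l}otkowski \cite[Proposition~3]{AM}, with an exponential family in place of the semigroup.

\begin{Prop}
Let $I$ be $\R$, $(0,\infty)$ or $(0,1)$, and let $\mu$ be a random element of $\M_n(I)$ with independent parameters and the $\beta$-regression property. Then the law of $\mu$ is $\mathbb P_{\beta,w}$, with $w$ as in Theorem~\ref{Thm:Hermite}, \ref{Thm:Laguerre} or \ref{Thm:Jacobi} respectively.
\end{Prop}

\begin{proof}
By those theorems, the atoms form the $\beta$-ensemble with such a weight $w$. Let $\mu'$ have law $\mathbb P_{\beta,w}$. Its parameters $\xi_k'$ are also independent. By \eqref{Regression}, for every $\chi$ and $k$,
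\[
\E_\chi[m_k(\mu)]=\frac1n\,\E_\chi\Bigl[\sum_i\lambda_i^k\Bigr]=\E_\chi[m_k(\mu')].
\]
Suppose that $\xi_j$ and $\xi_j'$ have the same law for all $j<k$. Then their tilted laws agree as well, and \eqref{Triangular} gives
\[
\E_\chi[R_k]\cdot\bigl(\E_\chi[\xi_k]-\E_\chi[\xi_k']\bigr)=0.
\]
Since $R_k>0$, the variables $\xi_k$ and $\xi'_k$ have the same tilted means.

These means determine the law. For $a_j$, $\gamma_j$ and $\zeta_j$ they give the logarithmic derivatives of $\E[e^{\theta a_j-a_j^2}]$, $\E[e^{-2\kappa\gamma_j}]$ and $\E[e^{-\theta\zeta_j}]$. For $p_j$ they give the ratios of consecutive moments of $1-p_j$. So $\xi_k$ and $\xi_k'$ have the same law, and the result follows by induction on $k$.
\end{proof}

For a full real matrix with identically distributed off-diagonal entries, the value of $\beta$ is forced too.

\begin{Cor}
Let $n\ge3$, and let $H$ be a real symmetric matrix whose entries on and above the diagonal are independent. Suppose that the diagonal entries have a common distribution, that the off-diagonal entries have a common distribution, and that $e_1$ is almost surely cyclic. If the spectral measure of $H$ is decoupled, then $H$ is a GOE matrix, up to shift and scale.
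\end{Cor}

\begin{proof}
Normalize $H$ as in Corollary~\ref{Cor:Matrix}, so that its diagonal entries are standard normal. Let $\eta$ have the distribution of an off-diagonal entry. By \eqref{Schur} and \eqref{K-line},
\[
\gamma_1=|h|^2,\qquad a_2=\sum_jv_j^2H'_{jj}+2\sum_{j<l}v_jv_lH'_{jl},\qquad\text{where }v=h/|h|.
\]
Here $v$ is independent of $H'$. We know that $\gamma_1\sim\Gam(\alpha(n-1))$ and $a_2\sim N(0,1)$. Taking the $(n-1)$-st root of the Laplace transform of $\gamma_1$, we get $\eta^2\sim\Gam(\alpha)$. In particular, $\eta$ has all moments and is determined by them.

Suppose that some odd moment of $\eta$ is non-zero, and let $k$ be the least odd number with $\E[\eta^k]\ne0$. Every term in the multinomial expansion of $a_2^k$ contains some entry of $H'$ to an odd power. Its expectation vanishes unless that entry is off-diagonal and the power is $k$. Hence
\[
0=\E[a_2^k]=2^k\binom{n-1}2\,\E[\eta^k]\;\E[(v_1v_2)^k].
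\]
But the formula $|h|^{-2k}=\Gamma(k)^{-1}\int_0^\infty t^{k-1}e^{-t|h|^2}\,dt$ gives
\[
\E[(v_1v_2)^k]=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}\,\E\bigl[\eta^ke^{-t\eta^2}\bigr]^2\,\E\bigl[e^{-t\eta^2}\bigr]^{n-3}\,dt>0,
\]
since the integrand is non-negative, and positive for small $t$. This contradiction shows that $\eta$ is symmetric.

Finally, put $r=\sum_jv_j^4$. Since $n\ge3$, we have $r<1$ almost surely. From $\E[\eta^2]=\alpha$ we get
\[
1=\E[a_2^2]=\E\bigl[r+2\alpha(1-r)\bigr],
\]
so that $\alpha=1/2$. A symmetric variable with $\eta^2\sim\Gam(1/2)$ has distribution $N(0,1/2)$, which completes the proof.
\end{proof}

\end{document}
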